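# Optimal Regret in Decoupled Bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a decoupled bandit, a learner collects the reward of one arm and observes the reward of another. Her regret is known to stay bounded when rewards are stochastic, but its optimal dependence on the gaps has been open. We determine it. With $K$ arms, horizon $T\ge K$, and gaps at least $d_1\le\dots\le d_{K-1}$, the minimax regret is of order $\max_k\min\{k/d_k,\sqrt{kT}\}$. This improves the best known bound by a factor of up to $\sqrt K$, and can be of smaller order than $\sum_k1/d_k$. One policy attains this rate without knowing the gaps or the horizon, and it has regret $O(\sqrt{KT})$ against an adaptive adversary. Instance by instance, it is optimal up to a factor $O(\log K\log\log K)$, and a factor $\log K$ is unavoidable.

## 1 Introduction

A radio can transmit on one channel while sensing another. A firm can sell one design while testing a second in its laboratory. In such settings, an observation costs no current reward. Observations arrive slowly, however, and the decision-maker must keep acting while she waits for them.

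Avner, Mannor, and Shamir (2012) formalized this problem as the *decoupled bandit*. Against an adversary, its minimax regret is of order $\sqrt{KT}$, as in ordinary bandits. With stochastic rewards, regret remains bounded as the horizon grows. If $d_1\le d_2\le\cdots$ are the positive gaps between the best mean and the other means, the best known bound is of order $K+\sqrt{K\sum_kd_k^{-2}}$ (Jin, Liu, and Luo, 2023).

We show that the correct quantity is
$$
W_T=\max_k\ \min\Big\{\frac{k}{d_k},\ \sqrt{kT}\Big\}.
$$
For every list of gaps and every horizon $T\ge K$, this is the minimax regret, up to universal constants, over environments whose gaps are at least those listed (Corollary 1).

Ordinary bandits would suggest the answer $\sum_k1/d_k$. That sum can be too large because nearly optimal arms help the learner. When there are many of them, a small random sample contains one, and she can exploit it while she examines the rest. Proposition 1 gives a lower bound for each instance that accounts for this effect.

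Our policy uses the same effect. It screens random samples of arms at increasing precision and shrinks the samples as its budget runs out. Proposition 2 analyzes this search, and Proposition 3 turns it into a regret bound. The policy also comes within a factor $O(\log K\log\log K)$ of a learner who knows all the means but not their labels. Proposition 4 shows that every policy loses a factor of order $\log K$ in this comparison.

Finally, Proposition 5 adds the optimal adversarial guarantee at a constant-factor cost. Decoupling is essential here: it lets the learner train and evaluate a fallback policy without following its advice.

## 2 Related Literature

Rouyer and Seldin (2020) were the first to combine $O(\sqrt{KT})$ adversarial regret with bounded stochastic regret in decoupled bandits. Their stochastic bound is $O(K/d_1)$ when the best arm is unique. Jin, Liu, and Luo (2023) sharpened the analysis to the bound quoted above and removed uniqueness. Kim, Lee, and Oh (2026) obtain $O(K/d_1)$ with a faster algorithm. We know of no earlier matching bounds for unequal gaps.

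A neighboring model lets the learner see the exploited arm as well. There, Degenne, Garcelon, and Perchet (2018) obtain a sum of inverse gaps with additional logarithmic factors. Thune and Seldin (2018) obtain $\sum_k1/d_k$ times a polynomial in $K$, while also adapting to the range of the losses. Corollary 2 determines the minimax regret of that model.

Decoupled regret is the cumulative form of the simple regret of Bubeck, Munos, and Stoltz (2011). Our instance-wise measure is closest to the sample complexities for finding a good arm in Katz-Samuels and Jamieson (2020) and Zhao et al. (2023). Both papers hedge over random samples of different sizes, as we do. De Heide et al. (2021) and Ji et al. (2026) prove limits on adapting to the number of optimal arms in other bandit problems.

Several of our tools are borrowed. Tournaments with lengthening matches appear in Feige et al. (1994) and Falahatgar et al. (2017). Screening against a reference arm follows Karnin, Koren, and Somekh (2013). Our first lower bound swaps two arms, as in Simchowitz, Jamieson, and Recht (2017). The second grants the learner additional conclusive news, a device that Lizzeri, Shmaya, and Yariv (2024) use in a Bayesian model with two projects. Our fallback policy uses the regularizer of Rouyer and Seldin (2020). Combining two policies while favoring one is an idea of Even-Dar et al. (2008) and Sani, Neu, and Lazaric (2014).

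## 3 The Model

There are $K\ge2$ arms. In round $t$, the environment chooses rewards $X_t\in[0,1]^K$, and the learner chooses an arm $A_t$ to exploit and an arm $B_t$ to explore. She earns $X_{t,A_t}$ and observes only $X_{t,B_t}$.

Let $\mathcal F_t$ be the complete history through round $t$, including the learner's randomization. The environment may use $\mathcal F_{t-1}$. Given $\mathcal F_{t-1}$, the vector $X_t$ is independent of the learner's randomization in round $t$. Write $\mu_t=\mathbb E[X_t\mid\mathcal F_{t-1}]$. The regret is
$$
R_T=\max_i\ \mathbb E\sum_{t\le T}(X_{t,i}-X_{t,A_t}).
$$

An environment has *fixed gaps* if $\max_j\mu_{t,j}-\mu_{t,i}=\Delta_i$ for a constant vector $\Delta$. Then $R_T=\mathbb E\sum_{t\le T}\Delta_{A_t}$. This is the stochastically constrained setting of Wei and Luo (2018), and it includes i.i.d. rewards. Any number of arms may be optimal. A *Bernoulli instance* has independent Bernoulli rewards with constant means $\mu\in[1/4,3/4]^K$.

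We define $W_T$ as in the introduction, using the sorted positive coordinates of $\Delta$. Let $m(x)=\#\{i:\Delta_i\le x\}$, and set
$$
\phi(x)=\min\Big\{T,\ \frac1{m(x)}\sum_{i:\Delta_i>x}\min\{T,\Delta_i^{-2}\}\Big\},\qquad \Phi_T=\int_0^1\phi(x)\,dx .
$$
The function $\phi$ is nonincreasing. Throughout, $\lesssim$, $\gtrsim$, and $\asymp$ hide universal constants, and
$$
\varepsilon_r=2^{-r},\qquad m_r=m(\varepsilon_r),\qquad L=\log_2(2K),\qquad \lambda=\ln(2+L).
$$

For a Bernoulli instance, let $V_T(\mu)$ be the infimum over policies of the regret averaged over all $K!$ relabelings of $\mu$. It is the regret of a learner who knows everything except the labels.

**Proposition 1 (A Lower Bound for Every Instance).** *For every Bernoulli instance and every $T$, we have $V_T(\mu)\gtrsim\Phi_T$.*

Intuitively, the learner meets a fraction of about $1/m(x)$ of the arms before she meets one with gap at most $x$. Dismissing arm $i$ takes about $\Delta_i^{-2}$ observations. Thus $\phi(x)$ measures how long she must exploit arms with gaps above $x$. All proofs are in the Appendix.

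## 4 Fixed Gaps

### 4.1 Finding a Candidate

Our policy learns only through *comparisons*, each of which takes one round. To compare $i$ with $j$, the learner tosses a fair coin. On heads she explores $i$ and sets $Y=2X_{t,i}-1$. On tails she explores $j$ and sets $Y=1-2X_{t,j}$. She then records the outcome $1$ with probability $(1+Y)/2$, and $-1$ otherwise.

The outcome has conditional mean $\mu_{t,i}-\mu_{t,j}$. With fixed gaps, it is therefore a random sign with mean $\Delta_j-\Delta_i$, whatever the past. We use comparisons in three ways.

* A *match* of length $n$ compares $i$ with $j$ a total of $n$ times. Arm $i$ wins if the sum is positive, arm $j$ wins if it is negative, and a fair coin breaks ties.
* A *level-$r$ tournament* is a knockout contest among a list of arms, which may contain repetitions. In stage $h=0,1,\dots$, the remaining entrants are paired in order, with at most one bye. Each pair plays a match of length $\lceil(3/2)^h\rceil4^r$.
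* A *level-$r$ screening* of $i$ against $a$ has steps $l=0,\dots,r$. Step $l$ makes $n_l=\lceil8\cdot4^l\ln(r-l+2)\rceil$ fresh comparisons of $i$ with $a$. If their average is below $-2\varepsilon_l$, arm $i$ is rejected and the screening ends. An arm that passes every step *survives*.

A *search* with integer budget $b\ge1$ maintains a *reference* and a *champion*. Initially these are independent uniform arms $a_{-1}$ and $z_{-1}$. At each level $r=0,\dots,\lfloor\log_4b\rfloor$, the search does the following.

1. It fills positions $1,2,\dots$ with independent uniform arms and screens them in order, at level $r$, against $a_{r-1}$. Screening at this level ends when a stopping rule first refuses a comparison. An unfinished screening produces no survivor.
2. It lets $a_r$ be the winner of a level-$r$ tournament among $a_{r-1}$ and the survivors in odd positions.
3. It lets $z_r$ be the winner of a level-$r$ tournament among $z_{r-1}$ and the survivors in even positions.

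The search returns its last champion. We use two stopping rules.

* The *shrinking rule* allows a comparison for position $k$ if $k\le80K(1-s/b)^2$. Here $s$ counts the screening comparisons made so far, over all levels.
* The *flat rule* allows a comparison for position $k$ if $k\le20K$ and the number of screening comparisons at the current level would remain at most $b/L$.

The *candidate* $C(b)$ is obtained by running one search with each rule and playing a match of length $b$ between the results.

Call a random arm $I$ *monotone* if $\mathbb P(I=i)\ge\mathbb P(I=j)$ whenever $\Delta_i\le\Delta_j$. A monotone arm satisfies $\mathbb P(I=i)\le1/m(\Delta_i)$. Define
$$
f_r(x)=\frac{\ln\big(2+\log_2(1+x/\varepsilon_r)\big)}{(x+\varepsilon_r)^2},\qquad S_r=\sum_if_r(\Delta_i),
$$
$$
H_r=\min\Big\{\frac1{\sqrt{m_r}}\sum_{l=0}^rS_l,\ \ L\sum_{l=0}^r\frac{S_l}{m_l}\Big\}.
$$

**Proposition 2 (Quality of the Candidate).** *Suppose gaps are fixed. The candidate $C(b)$ uses $O(b)$ comparisons and is monotone. There is a universal constant $C_0$ such that, for every $r\ge0$,*
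$$
b\ge C_0H_{r+10}\quad\Longrightarrow\quad\mathbb P\big(\Delta_{C(b)}>\varepsilon_r/4\big)\le1/16 .
$$

The two terms in $H_r$ correspond to the two rules. For every $m$ at once, the shrinking rule reserves a share of about $m^{-1/2}$ of the budget for samples of size about $K/m$. Such a sample costs a fraction $1/m$ of a full one, so the net saving is a factor $\sqrt m$. The flat rule obtains the full saving $m$, but pays a factor $L$.

The reference affects how long each screening takes. Keeping it separate from the champion is what allows us to prove monotonicity.

### 4.2 Optimal Regret

The *incumbent policy* starts with a uniform arm $I_{-1}$ and proceeds in epochs $e=0,1,\dots$. During epoch $e$, it exploits $I_{e-1}$. It uses its exploration to compute a fresh candidate $C(2^e)$ and to play a match of length $2^e$ between that candidate and $I_{e-1}$. The winner is $I_e$. We pad the epoch to exactly $C_12^e$ rounds, where $C_1$ is a universal integer.

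**Proposition 3 (Regret with Fixed Gaps).** *In every environment with fixed gaps and for every $T$, the incumbent policy satisfies*
$$
R_T\lesssim\min\{W_T,\ L\lambda\,\Phi_T\}.
$$

Together with Proposition 1, this determines the minimax regret.

**Corollary 1 (Minimax Regret).** *Fix $0<d_1\le\dots\le d_{K-1}\le1/2$ and $T\ge K$. Consider the fixed-gap environments with one optimal arm whose $k$-th smallest positive gap is at least $d_k$, for each $k$. The minimax regret over this class is of order*
$$
\max_{k<K}\ \min\{k/d_k,\ \sqrt{kT}\}.
$$
*The same holds over the Bernoulli instances in the class.*

The following examples take $K$ large and $T\ge K^2$.

**Example 1 (One Close Rival).** Let $d_1=1/K$ and let all other positive gaps equal $1/2$. The previous bound is of order $K^{3/2}$. The optimal regret is of order $K$.

**Example 2 (Evenly Spaced Arms).** Let $d_k=k/(2K)$. The previous bound is again of order $K^{3/2}$, and $\sum_k1/d_k\asymp K\ln K$. The optimal regret is of order $K$. Hence the sum of inverse gaps is not a lower bound.

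### 4.3 The Price of Adaptation

An individual instance can be much easier than its class. Suppose one arm is optimal, $K^{1/3}$ arms have gap $K^{-1/3}$, and the rest have gap $1/2$. For $T\ge K$, we have $W_T\asymp K$ but $\Phi_T\asymp K^{2/3}$.

Our policy benefits from such structure. By Propositions 1 and 3, its regret is $O(L\lambda\,V_T(\mu))$ on every Bernoulli instance. The factor $L$ cannot be removed.

**Proposition 4 (No Instance-Optimal Policy).** *For all sufficiently large $K$, every $T\ge K$, and every policy, there is a Bernoulli instance on which $R_T\gtrsim V_T(\mu)\ln K>0$.*

The learner does not know whether good arms are rare and conspicuous or common and barely distinguishable. There are about $\ln K$ such possibilities, and they call for different uses of her observations.

## 5 Arbitrary Rewards

We now protect the incumbent policy against an adversary. The *protected policy* maintains three objects:

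* a copy of the incumbent policy, whose incumbent at the start of round $t$ is $J_t$;
* estimated losses $\widehat L_{t}=\sum_{s\le t}\widehat\ell_s\in\mathbb R^K$;
* a score $D_t$, with $D_0=0$.

Set $\beta_t=K^{1/6}\sqrt t$ and $\theta_t=\sqrt{Kt}$. In round $t$, let $w_t$ minimize
$$
\langle w,\widehat L_{t-1}\rangle-\beta_t\sum_iw_i^{2/3}
$$
over probability vectors, and draw a *proposal* $P_t\sim w_t$. The learner exploits $P_t$ with probability
$$
u_t=\min\{1,(D_{t-1}/\theta_t-1)_+\},
$$
and exploits $J_t$ otherwise. Independently, she devotes her exploration to one of three tasks, chosen uniformly.

1. Advance the incumbent policy by one step.
2. Draw $i$ with probability $q_{t,i}=(w_{t,i}+1/K)/2$ and compare arm $1$ with $i$. If the outcome is $Z$, set $\widehat\ell_{t,i}=3(1+Z)/(2q_{t,i})$.
3. Compare $P_t$ with $J_t$ and add the outcome to the score.

All loss estimates and score increments not specified here are zero.

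**Proposition 5 (One Policy for Both Settings).** *The protected policy takes only $K$ as input. For every $T$, it satisfies $R_T\lesssim\sqrt{KT}$ in every environment. With fixed gaps, it also satisfies $R_T\lesssim\min\{W_T,L\lambda\,\Phi_T\}$.*

The learner follows the proposals only after they have built a lead of $\sqrt{Kt}$. With fixed gaps, such a lead has two possible causes. The incumbent may really have done worse, in which case its regret covers that of the proposals. Otherwise the lead is due to noise, which has probability exponentially small in $K$.

The same rates hold when the exploited arm is observed.

**Corollary 2 (Observed Payoffs).** *Propositions 1 and 5 and Corollary 1 remain true if the learner also observes $X_{t,A_t}$.*

## 6 Concluding Remarks

We have determined the minimax regret of decoupled bandits for every list of gaps, and attained it with a policy that is also minimax optimal against an adversary.

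Two questions remain. The instance-wise price of adaptation lies between orders $\log K$ and $\log K\log\log K$, and we have not closed this gap. Jin, Liu, and Luo (2023) also give bounds for corrupted rewards, a setting in which we prove only $O(\sqrt{KT})$. Our universal constants are large, and we have not tried to make the policy practical.

## 7 Appendix

### 7.1 Preliminaries

We write $\|\cdot\|_p$ for the $L^p$ norm. We use the Hoeffding–Azuma inequality in the following form. A sum of $n$ martingale differences, each conditionally confined to an interval of length $a$, is at least $x>0$ with probability at most $\exp(-2x^2/(na^2))$.

**Proof of Proposition 1.** Run the given policy after a uniformly random relabeling. Its regret on $\mu$ is then the average in the definition of $V_T$. Moreover, swapping the means of two arms now simply swaps their labels in the law of the trajectory.

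Fix $x\ge0$. Let $\mathcal G=\{g:\Delta_g\le x\}$, $m=m(x)$, and $\tau_i=\lceil\Delta_i^{-2}\rceil$ for $i\notin\mathcal G$. Call round $t\le T$ *good* if $\mathbb P(A_t\in\mathcal G)\ge1/2$. Let $N_i(t)$ count the explorations of $i$ before round $t$. We first show that, for a universal $c>0$, every good round $t$ and every $i\notin\mathcal G$ satisfy
$$
\mathbf 1\{\tau_i<t\}\frac{\mathbb EN_i(t)}{\tau_i}+\mathbb P(A_t=i)\ge\frac cm. \tag{1}
$$

Define a marked arm $M$ as follows. If the arms in $\mathcal G\cup\{i\}$ receive a total of $\tau_i$ explorations before round $t$, stop at that moment. Choose one of those explorations uniformly, and let $M$ be its arm. Otherwise, stop when $A_t$ is chosen and let $M=A_t$. Then $\mathbb P(M\in\mathcal G\cup\{i\})\ge1/2$, and $\mathbb P(M=i)$ is at most the left side of (1).

Let $U_k$ be the sum of the centered observations of arm $k$ up to the stopping time. We have $\mathbb E\sum_{k\in\mathcal G\cup\{i\}}U_k^2\le\tau_i/4$. So the event $E$ that this sum of squares is at most $\tau_i$ has probability at least $3/4$.

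For $n$ Bernoulli observations with mean $p$ and centered sum $U$, the log-likelihood ratio of $p'$ to $p$ is
$$
(\operatorname{logit}p'-\operatorname{logit}p)\,U-n\,\mathrm{KL}(p,p').
$$
For $p,p'\in[1/4,3/4]$, this is at least $-\frac{16}3\big(|p-p'||U|+n(p-p')^2\big)$.

For $g\in\mathcal G$, let $\mathbb P^{g}$ be the law with the means of $g$ and $i$ swapped. Since $|\mu_g-\mu_i|\le\Delta_i$ and $\tau_i\Delta_i^2\le2$, the stopped likelihood ratio $d\mathbb P^g/d\mathbb P$ is at least a universal $c'\in(0,1)$ on $E$. The definition of $M$ is symmetric in $g$ and $i$, so
$$
\mathbb P(M=i)=\mathbb P^g(M=g)\ge c'\,\mathbb P(M=g,\,E).
$$
The outer inequality also holds for $g=i$. Summing over $\mathcal G\cup\{i\}$ gives $(m+1)\mathbb P(M=i)\ge c'/4$, which proves (1).

In what follows, sums and counts range over $i\notin\mathcal G$. Multiplying (1) by $\tau_i$ and summing over $\tau_i<t$ gives the first inequality below. Summing (1) over $\tau_i\ge t$ gives the second. For every good round $t$,
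$$
2t\ge\frac cm\sum_{\tau_i<t}\tau_i,\qquad \mathbb P(A_t\notin\mathcal G)\ge\frac cm\,\#\{i:\tau_i\ge t\}. \tag{2}
$$

Let $B(x)=\sum_{t\le T}\mathbb P(A_t\notin\mathcal G)$. The number $s$ of rounds that are not good is at most $2B(x)$. If $T\le3s$, then $B(x)\ge T/6\ge\phi(x)/6$.

Otherwise, some round in $[2s+1,3s+1]$ is good. The first inequality in (2) gives $\frac cm\sum_{\tau_i\le2s}\tau_i\le8s$; when $s=0$, this sum is empty. Summing the second inequality over good rounds gives
$$
B(x)\ge\frac cm\sum_{\tau_i>2s}\big(\min\{\tau_i,T\}-s\big)\ge\frac c{2m}\sum_{\tau_i>2s}\min\{\tau_i,T\}.
$$
Thus $B(x)\gtrsim\phi(x)$ in both cases. Finally, $R_T=\int_0^1B(x)\,dx$. ∎

The next two claims assume fixed gaps. The *loss* of a match or tournament is the winner's gap minus the smallest gap among its entrants.

**Claim A.1.** *Given its entrants, a match of length $n$ has loss of $L^8$ norm at most $2/\sqrt n$. A level-$r$ tournament with $N$ entrants has loss of $L^8$ norm at most $11\varepsilon_r$ and uses at most $8N4^r$ comparisons. In either contest, independent monotone entrants produce a monotone winner.*

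*Proof.* An arm that is worse by $d$ wins a match with probability at most $e^{-nd^2/2}$. The norm of the loss is therefore at most $de^{-nd^2/16}\le2/\sqrt n$.

The loss of a tournament is at most the sum of the match losses along the bracket path that starts at its best entrant. Its norm is at most $2\varepsilon_r\sum_h(2/3)^{h/2}\le11\varepsilon_r$. Stage $h$ has at most $N2^{-h}$ matches, each of length at most $2(3/2)^h4^r$. This gives the cost.

Let $p(i,k)$ be the probability that entrant $i$ beats entrant $k$. It is a nondecreasing function of $\Delta_k-\Delta_i$. If the entrants have independent monotone laws $\nu$ and $\nu'$, the winner is $i$ with probability
$$
\nu(i)\sum_k\nu'(k)p(i,k)+\nu'(i)\sum_k\nu(k)p(i,k).
$$
This is nonincreasing in $\Delta_i$. Induction over the bracket completes the proof. ∎

**Claim A.2.** *Consider a level-$r$ screening of $i$ against $a$.*

1. *The survival probability is nonincreasing in $\Delta_i$. It is at least $1/2$ if $\Delta_i\le\varepsilon_r$.*
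2. *Every survivor uses the same number of comparisons. This number is at least $4^r$ and is $O(4^r)$. No screening uses more.*
3. *The expected number of comparisons is $\lesssim(1+\Delta_a/\varepsilon_r)^2f_r(\Delta_i)$.*

*Proof.* Monotonicity and part 2 follow from the definition. If $\Delta_i\le\varepsilon_r$, the comparisons in step $l$ have mean at least $-\varepsilon_l$. The rejection probability is then at most $\sum_le^{-n_l\varepsilon_l^2/2}\le\sum_{k\ge2}k^{-4}<1/2$.

For part 3, let $d=(\Delta_i-\Delta_a)_+$ and $y=d+\varepsilon_r$. If $l\ge1$ and $d\ge8\varepsilon_l$, passing step $l-1$ requires an upward deviation of at least $d/2$. This has probability at most $\exp(-4^ld^2/8)$. Hence each step $l\le r$ is reached with probability $\lesssim(1+2^ld)^{-4}\lesssim(1+2^ly)^{-4}$.

Put $v_l=l+\log_2y$. Then $r-l+2\le(2+\log_2(y/\varepsilon_r))(1+|v_l|)$. The expected cost is therefore
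$$
\lesssim f_r(d)\sum_l\frac{4^{v_l}(1+|v_l|)}{(1+2^{v_l})^4}\lesssim f_r(d).
$$
To conclude, use $d\le\Delta_i$ and $\Delta_i+\varepsilon_r\le(1+\Delta_a/\varepsilon_r)(d+\varepsilon_r)$. ∎

We will also use the elementary bounds
$$
f_r(x)\lesssim(x+\varepsilon_r)^{-3/2}\varepsilon_r^{-1/2}\ \text{ for }x\ge0,\qquad f_r(x)\asymp4^r\ \text{ for }0\le x\le\varepsilon_r. \tag{3}
$$
In particular, $S_r\gtrsim m_r4^r$ and $H_r\gtrsim4^r$.

### 7.2 Fixed Gaps: Proofs

**Proof of Proposition 2.** Let $\bar r=\lfloor\log_4b\rfloor$. For the analysis, generate an infinite sequence of complete screenings at each level. Given the reference, the triples consisting of arm, length, and verdict are i.i.d. The search uses an initial segment of this sequence.

*Cost.* The shrinking rule allows at most $b$ screening comparisons. The flat rule allows at most $\sum_{r\le\bar r}\min\{b/L,O(K4^r)\}=O(b)$; use the first term for $r\ge\bar r-L$ and the second otherwise. Each level-$r$ survivor has used at least $4^r$ comparisons. By Claim A.1, the tournaments therefore cost $O(b+\sum_{r\le\bar r}4^r)=O(b)$.

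*Monotonicity.* Condition on all references and on the lengths and verdicts of all screenings. This fixes the brackets of the champion's tournaments. The stopping decisions and later references depend on an even position only through its length, and all survivors at a level have the same length. The even survivors therefore remain independent. Each has a law proportional to its survival probability against the relevant reference, and this law is monotone by Claim A.2.

By Claim A.1, the last champion is conditionally monotone, and hence monotone. The two searches are independent, so $C(b)$ is monotone as well.

*Quality of the reference.* Let $k_l=2\lceil10K/m_l\rceil$. This is nondecreasing in $l$, at most $20K$, and of order $K/m_l$. Let $E_l$ be the event that, at every level $j\le l$, the first $k_j$ screenings are completed. Let $E_{-1}$ be the sure event.

Whatever the reference, each position at level $l$ holds a survivor with gap at most $\varepsilon_l$ with probability at least $m_l/(2K)$. For either parity, the conditional probability of no such survivor among the first $k_l$ positions is at most $e^{-5}$.

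Write $\gamma_l=\|\Delta_{a_l}\mathbf 1_{E_l}\|_2$. Since the old reference enters the tournament,
$$
\gamma_l\le\varepsilon_l+e^{-5/2}\gamma_{l-1}+11\varepsilon_l .
$$
As $\gamma_{-1}\le1$, induction gives $\gamma_l\le15\varepsilon_l$. Let $N_l(k)$ be the total length of the first $k$ complete screenings at level $l$. Claim A.2 now gives
$$
\mathbb E\big[\mathbf 1_{E_{l-1}}N_l(k)\big]\lesssim\frac kK\,S_l. \tag{4}
$$

*Reaching level $r$.* Suppose $b\ge C_0H_r$. For large $C_0$, this implies $r\le\bar r$. We show that $\mathbb P(E_r^c)\le1/64$ under at least one of the rules.

Suppose first that the second term attains the minimum in $H_r$. Under the flat rule, a first failure at level $l$ requires $E_{l-1}$ and $N_l(k_l)>b/L$. By (4) and Markov's inequality,
$$
\mathbb P(E_r^c)\lesssim\frac Lb\sum_{l\le r}\frac{S_l}{m_l}\le\frac1{C_0}.
$$

Suppose instead that the first term attains the minimum, and consider the shrinking rule. Set $u=\sqrt{k_r/(80K)}\le1/2$, so that $u\asymp m_r^{-1/2}$. For large $C_0$ we have $bu\ge1$, because $S_r\gtrsim m_r$.

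If $E_r$ fails, the counter $s$ exceeds $b(1-u)$ at the first failure. Before that moment, at least $\lfloor bu\rfloor$ comparisons were made with $b(1-2u)\le s\le b(1-u)$. The rule allows such comparisons only for positions at most $4k_r$. Hence
$$
\sum_{l\le r}\mathbf 1_{E_{l-1}}N_l(4k_r)\ge\lfloor bu\rfloor .
$$
By (4) and Markov's inequality,
$$
\mathbb P(E_r^c)\lesssim\frac{1}{b\sqrt{m_r}}\sum_{l\le r}S_l\le\frac1{C_0}.
$$
In either case, a large $C_0$ gives the desired bound.

*Quality of the candidate.* Consider the search for which $\mathbb P(E_r^c)\le1/64$. Except with probability $1/64+e^{-5}$, its level-$r$ champion tournament has an entrant with gap at most $\varepsilon_r$. The losses of that tournament, the later champion tournaments, and the final match have a sum of $L^2$ norm at most $24\varepsilon_r$. This sum exceeds $192\varepsilon_r$ with probability at most $1/64$.

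Thus $\mathbb P(\Delta_{C(b)}>193\varepsilon_r)\le1/16$. Replacing $r$ by $r+10$ completes the proof. ∎

For $r\ge1$, let
$$
G_r=\{i:\varepsilon_r<\Delta_i\le2\varepsilon_r\},\qquad\rho_r=\min\{1,|G_r|/m_r\}.
$$
A monotone arm lies in $G_r$ with probability at most $\rho_r$.

**Claim A.3.** *Run the incumbent policy with any candidate procedure that is monotone and uses $O(b)$ comparisons. Suppose $h\ge4^r$ and $\mathbb P(\Delta_{C(b)}>\varepsilon_r/4)\le1/16$ for all $b\ge h$. Then*
$$
\sum_{t\le T}\mathbb P(A_t\in G_r)\lesssim\rho_r\min\{T,h\}.
$$

*Proof.* Each candidate is independent of the current incumbent. By Claim A.1, every incumbent is monotone. This gives the bound $\rho_rT$.

Let $e_0$ be the least integer with $2^{e_0}\ge32h$. We first show that, for $k\ge0$,
$$
\mathbb P\big(\Delta_{I_{e_0+k}}>\varepsilon_r/2\big)\lesssim4^{-k}. \tag{5}
$$
Consider epochs $e_0+\lceil k/2\rceil$ through $e_0+k$. All their candidates have gaps above $\varepsilon_r/4$ with probability at most $16^{-k/2}$. Otherwise, the last incumbent's gap is at most $\varepsilon_r/4$ plus the losses of the incumbent's matches in these epochs. These losses have a sum of $L^8$ norm $\lesssim\varepsilon_r2^{-k/4}$. Markov's inequality for the eighth power gives (5).

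Let $p_k=\mathbb P(I_{e_0+k}\in G_r)$. In epoch $e_0+k$, an arm in $G_r$ beats an arm with gap at most $\varepsilon_r/2$ with probability at most $\delta_k=\exp(-4\cdot2^k)$. The winner is either the incumbent or the candidate, and these are independent. For $k\ge1$, it follows that
$$
p_k\le p_{k-1}\big(\tfrac1{16}+\delta_k\big)+\rho_r\big(O(4^{-k})+\delta_k\big)\le\tfrac18p_{k-1}+O(\rho_r4^{-k}).
$$
Since $p_0\le\rho_r$, we obtain $p_k\lesssim\rho_r4^{-k}$. Incumbent $I_e$ is exploited for $C_12^{e+1}$ rounds. Summing over all epochs gives $O(\rho_r2^{e_0})=O(\rho_rh)$. ∎

**Proof of Proposition 3.** Assume some gap is positive, since otherwise regret is zero. Proposition 2 and Claim A.3 give
$$
R_T\lesssim\sum_{r\ge1}\varepsilon_r\,\rho_r\min\{T,H_{r+10}\}. \tag{6}
$$
Throughout this proof, $s=r+10$.

*The bound $W_T$.* Write $W=W_T$, $x_0=W/T$, and $v(x)=\#\{i:0<\Delta_i\le x\}$. If $v=v(x)\ge1$, the definition of $W$ gives either $v\le Wd_v\le Wx$ or $v\le W^2/T$. Thus
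$$
v(x)\le Wx\qquad\text{for all }x\ge x_0. \tag{7}
$$
The terms of (6) with $\varepsilon_s<x_0$ sum to $O(Tx_0)=O(W)$. For the remaining terms, (3) gives
$$
H_s\lesssim m_s^{1/2}\varepsilon_s^{-2}+m_s^{-1/2}\varepsilon_s^{-1/2}\sum_{\Delta_i>\varepsilon_s}\Delta_i^{-3/2}.
$$
We have $\rho_r\le|G_r|/m_s$, and the gaps in $G_r$ exceed $\varepsilon_s$ and are of order $\varepsilon_s$. So the first term, multiplied by $\rho_r$, is at most a constant times the second. It remains to bound
$$
\sum_{s:\,\varepsilon_s\ge x_0}m_s^{-1/2}\,\varepsilon_s^{1/2}\sum_{\Delta_i>\varepsilon_s}\Delta_i^{-3/2}. \tag{8}
$$

Group the indices $s$ by the integer $j$ with $2^j\le m_s<2^{j+1}$. Fix a nonempty group, let $y$ be its largest $\varepsilon_s$, and set aside the factor $m_s^{-1/2}\le2^{-j/2}$.

By (7) and a dyadic decomposition, $\sum_{\Delta_i>y}\Delta_i^{-3/2}\lesssim Wy^{-1/2}$. Within the group, $\sum_s\varepsilon_s^{1/2}\lesssim y^{1/2}$. Arms with gaps above $y$ therefore contribute $O(W)$.

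Any other arm that appears has gap $d_k\in(x_0,y]$, with $k\le m(y)<2^{j+1}$. It contributes at most
$$
d_k^{-3/2}\sum_{\varepsilon_s<d_k}\varepsilon_s^{1/2}\lesssim\frac1{d_k}\le\frac Wk,
$$
where the last step uses (7). Together, these arms contribute $O((j+1)W)$. Hence (8) is $\lesssim W\sum_{j\ge0}(j+1)2^{-j/2}\lesssim W$.

*The bound $L\lambda\Phi_T$.* Let $Q_l=m_l^{-1}\sum_{\Delta_i>\varepsilon_l}\Delta_i^{-2}$. By (3), the arms with $\Delta_i\le\varepsilon_l$ contribute $O(m_l4^l)$ to $S_l$, and those with $\Delta_i>K\varepsilon_l$ contribute $O(4^l)$ in total. Every other arm has $f_l(\Delta_i)\le\lambda\Delta_i^{-2}$. Therefore
$$
H_s\lesssim L\lambda\Big(4^s+\sum_{l\le s}Q_l\Big).
$$

The arms in $G_r$ alone show that $\rho_r\min\{T,4^s\}\lesssim\phi(\varepsilon_r)$. If $4^s>T$, this already bounds $\rho_r\min\{T,H_s\}$. If $4^s\le T$, then $\min\{T,Q_l\}=\phi(\varepsilon_l)$ for every $l\le s$. In both cases,
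$$
\rho_r\min\{T,H_s\}\lesssim L\lambda\sum_{l\le s}\phi(\varepsilon_l).
$$
Substitute this in (6) and exchange the sums. Since $\phi$ is nonincreasing,
$$
R_T\lesssim L\lambda\sum_{l\ge0}\varepsilon_l\phi(\varepsilon_l)\le2L\lambda\Phi_T. \qquad∎
$$

**Proof of Corollary 1.** Increasing positive gaps cannot increase $W_T$, so Proposition 3 gives the upper bound.

For the lower bound, fix $k$ and let $y=\max\{d_k,\frac12\sqrt{k/T}\}\le1/2$. Take the Bernoulli instance with best mean $3/4$ and positive gaps $\max\{d_j,y\}$. All its relabelings belong to the class. For $x<y$, we have $m(x)=1$ and $\phi(x)\ge\min\{T,k/y^2\}\ge k/(4y^2)$. By Proposition 1, the minimax regret is $\gtrsim k/y\ge\min\{k/d_k,\sqrt{kT}\}$. ∎

**Proof of Proposition 4.** Let $J=\lfloor\frac18\log_2K\rfloor$, $N=16^J\le\sqrt K$, and $T_0=JN\le K$. For $j=2,\dots,J$, set $d=2^{-j}$ and $n=N4^{-j}\ge4^J$.

Under $\mathbb P_j$, each arm is independently *good* with probability $1/n$. Good arms have mean $1/2+d$, and the others have mean $1/2$. Under $\mathbb P_0$, all arms have mean $1/2$.

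Encode observations as signs $\sigma=2X-1$. Let $\Lambda_i$ be the running product of $1+2d\sigma$ over the observations of arm $i$. We *flag* arm $i$ when $\Lambda_i$ first reaches $2$, and we freeze $\Lambda_i$ from then on. Thus $\Lambda_i\le3$. Let $F_j$ be the number of arms flagged by round $T_0$.

*Some scale has few flags.* A flag at scale $j$ requires the arm's sum of signs to reach $\ln2/(2d)\ge2^j/3$. If $M_i$ is the maximum of that running sum through round $T_0$, then $\sum_j4^jF_j\le12\sum_iM_i^2$. Doob's $L^2$ inequality gives $\mathbb E_0\sum_iM_i^2\le4T_0$. So some $j$ satisfies $\mathbb E_0F_j\le96n$. Fix this $j$.

*With constant probability, no good arm is flagged.* Let $\Omega$ be the event that no good arm is flagged by round $T_0$. Summing likelihood ratios over the possible sets of good arms gives
$$
\mathbb P_j(\Omega)=\mathbb E_0\Big[(1-1/n)^{F_j}\prod_{i\text{ unflagged}}\Big(1+\frac{\Lambda_i-1}n\Big)\Big].
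$$
Under $\mathbb P_0$, each $\Lambda_i$ is a martingale with mean one. Hence $\mathbb E_0\sum_{i\text{ unflagged}}(\Lambda_i-1)\ge-2\mathbb E_0F_j$. At most one of these martingales moves in each round, and by at most $4d$. Hence $\mathbb E_0\sum_i(\Lambda_i-1)^2\le16d^2T_0=16Jn$.

Apply Jensen's inequality, together with $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$. This gives
$$
\ln\mathbb P_j(\Omega)\ge-\frac{4\,\mathbb E_0F_j}n-\frac{16J}n\ge-388 .
$$
Write $c_0=e^{-388}$.

*The policy has large regret.* Suppose we reveal the type of every flagged arm. With probability at least $c_0$, all arms revealed before round $t\le T_0$ are bad. Given this event and the observations, each unflagged arm is good with probability $\Lambda_i/(n-1+\Lambda_i)\le1/2$. Even with this additional news, any choice of $A_t$ is therefore bad with probability at least $c_0/2$.

By Chebyshev's inequality, fewer than $K/(2n)$ arms are good with probability at most $4n/K$. This is at most $c_0/4$ for large $K$. Thus some realization $\mu$ with at least $K/(2n)$ good arms has
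$$
R_T\ge R_{T_0}\ge\frac{c_0}4\,dT_0=\frac{c_0}4\,J\,\frac nd .
$$
This instance has a suboptimal arm, so $V_T(\mu)>0$ by Proposition 1.

*An informed learner has small regret.* Let $h=64n4^{j+5}$. For $b\ge h$, take as candidate the winner of a level-$(j+5)$ tournament among $8n$ independent uniform arms. For $b<h$, take a uniform arm. By Claim A.1, this candidate is monotone and uses at most $b$ comparisons. When $b\ge h$, it is bad with probability at most $e^{-4}+(11/32)^8<1/16$.

All bad arms lie in $G_{j+1}$. Claim A.3 gives $V_T(\mu)\lesssim dh\lesssim n/d$. Since $J\asymp\ln K$, the result follows. ∎

### 7.3 Arbitrary Rewards: Proofs

**Proof of Proposition 5.** The loss estimates satisfy
$$
0\le\widehat\ell_{t,i}\le6K,\qquad \mathbb E[\widehat\ell_{t,i}\mid\mathcal F_{t-1}]=\frac{1+\mu_{t,1}-\mu_{t,i}}2,\qquad \mathbb E[\widehat\ell_{t,i}^{\,2}\mid\mathcal F_{t-1}]\le\frac6{w_{t,i}}. \tag{9}
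$$
We establish three claims.

**Claim B.1.** *In every environment, the proposals $P_t$ have regret $O(\sqrt{KT})$.*

*Proof.* This is the standard argument for regularized leaders. Let $\psi(w)=K^{1/3}-\sum_iw_i^{2/3}\in[0,K^{1/3}]$, and let $B_\psi$ be its Bregman divergence. Put $\Psi_t=\min_w\{\langle w,\widehat L_{t-1}\rangle+\beta_t\psi(w)\}$. Since $\beta_t$ increases and $w_t$ attains this minimum,
$$
\Psi_{t+1}-\Psi_t\ge\min_w\{\langle w,\widehat\ell_t\rangle+\beta_tB_\psi(w,w_t)\}\ge\langle w_t,\widehat\ell_t\rangle-\frac9{4\beta_t}\sum_iw_{t,i}^{4/3}\,\widehat\ell_{t,i}^{\,2}.
$$
For the last step, minimize each coordinate separately. Because $\widehat\ell_{t,i}\ge0$, the minimum lies in $(0,w_{t,i}]$. On that interval, the second derivative of $-w^{2/3}$ is at least $\frac29w_{t,i}^{-4/3}$.

Now sum over $t$. We have $\Psi_1\ge0$ and $\Psi_{T+1}\le\widehat L_{T,j}+\beta_{T+1}K^{1/3}$ for every arm $j$. By (9) and $\sum_iw_{t,i}^{1/3}\le K^{2/3}$, the regret of the proposals is at most
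$$
2\beta_{T+1}K^{1/3}+27K^{2/3}\sum_{t\le T}\beta_t^{-1}\lesssim\sqrt{KT}. \qquad∎
$$

**Claim B.2.** *In every environment, the learner's expected reward falls short of that of the proposals by at most $O(\sqrt{KT})$.*

*Proof.* The shortfall equals
$$
\mathbb E\sum_{t\le T}(1-u_t)\big(\langle w_t,\mu_t\rangle-\mu_{t,J_t}\big)=3\,\mathbb E\sum_{t\le T}(1-u_t)(D_t-D_{t-1}).
$$
Define $F$ by $F(0)=0$ and $F'(x)=1-\min\{1,(x-1)_+\}$. Then $F$ is concave, $F\le3/2$, and $F'$ is $1$-Lipschitz. Since $|D_t-D_{t-1}|\le1$,
$$
(1-u_t)(D_t-D_{t-1})\le\theta_tF(D_t/\theta_t)-\theta_tF(D_{t-1}/\theta_t)+\frac1{2\theta_t}.
$$
Concavity and $F(0)=0$ make $\theta F(D/\theta)$ nondecreasing in $\theta$. The sum over $t$ is therefore at most $\frac32\theta_T+\sum_{t\le T}1/(2\theta_t)\lesssim\sqrt{KT}$. ∎

Claims B.1 and B.2 prove the adversarial bound. From now on, suppose gaps are fixed.

**Claim B.3.** *If $\Delta_i>0$, then $\sum_{t\le T}\|w_{t,i}\|_2\lesssim K^3\min\{T,\Delta_i^{-2}\}$.*

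*Proof.* Let $i^*$ be an optimal arm, and let $\Gamma_t=\widehat L_{t-1,i}-\widehat L_{t-1,i^*}$. The first-order conditions for $w_t$ give $\frac23\beta_tw_{t,i}^{-1/3}\ge\Gamma_t$.

By (9), the increments of $\Gamma_t$ have conditional mean $\Delta_i/2$ and lie in $[-6K,6K]$. For $t\ge2$, Hoeffding–Azuma gives
$$
\mathbb P\big(\Gamma_t<(t-1)\Delta_i/4\big)\le\exp\Big(-\frac{(t-1)\Delta_i^2}{1152K^2}\Big).
$$
Outside this event, $w_{t,i}\lesssim K^{1/2}(t\Delta_i^2)^{-3/2}$. Hence $\|w_{t,i}\|_2\lesssim\min\{1,K^3(t\Delta_i^2)^{-3/2}\}$, which also holds for $t=1$. Summing over $t$ proves the claim. ∎

Let $y_t=\langle w_t,\Delta\rangle\in[0,1]$, $Q_t=\sum_{s\le t}y_s$, and $Y_t=\sum_{s\le t}\Delta_{J_s}$. Then
$$
R_T\le\mathbb EY_T+\mathbb E\sum_{t\le T}y_t\mathbf 1\{D_{t-1}>\theta_t\}.
$$
The score decomposes as $D_t=M_t+(Y_t-Q_t)/3$. Here $M$ is a martingale whose increments are conditionally confined to intervals of length $2$.

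If $D_{t-1}>\theta_t$, then either $M_{t-1}>\theta_t/2$ or $Y_{t-1}-Q_{t-1}>1$. The second alternative implies $Q_t\le Y_T$. So the sum of $y_t$ over rounds of the second kind is at most $Y_T$ on every path. The first alternative has probability at most $e^{-K/8}$, by Hoeffding–Azuma. The Cauchy–Schwarz inequality and Claim B.3 now give
$$
R_T\lesssim\mathbb EY_T+K^3e^{-K/16}\sum_{i:\Delta_i>0}\min\{T\Delta_i,1/\Delta_i\}.
$$

Each summand is at most $\min\{1/d_1,\sqrt T\}\le W_T$. It is also at most $K\Phi_T$, because $\phi(x)\ge\min\{T,\Delta_i^{-2}\}/K$ for $x<\Delta_i$. Since $K^5e^{-K/16}$ is bounded, the second term is $\lesssim\min\{W_T,\Phi_T\}$.

Finally, $J_t$ is determined before the task of round $t$ is drawn. Thus
$$
\mathbb EY_T=3\,\mathbb E\sum_{t\le T}\Delta_{J_t}\mathbf 1\{\text{task 1 is drawn in round }t\}.
$$
The copy of the incumbent policy takes at most $T$ steps, and its comparisons have the same law as when it runs alone. So $\mathbb EY_T$ is at most three times its regret at horizon $T$. Proposition 3 completes the proof. ∎

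**Proof of Corollary 2.** For the upper bounds, ignore the extra observation.

For the lower bounds, consider a Bernoulli instance and a policy that observes both arms. A decoupled learner can simulate each of its rounds in two rounds. She exploits $A_t$ twice and explores first $A_t$ and then $B_t$, discarding the second observation if the two arms coincide. Her regret at horizon $2T$ is twice that of the simulated policy at horizon $T$. Since $\Phi_{2T}\ge\Phi_T$, Proposition 1 carries over, and so does the proof of Corollary 1. ∎

## References

Avner, O., S. Mannor, and O. Shamir (2012). Decoupling exploration and exploitation in multi-armed bandits. *ICML*. arXiv:1205.2874.

Bubeck, S., R. Munos, and G. Stoltz (2011). Pure exploration in finitely-armed and continuous-armed bandits. *Theoretical Computer Science* 412, 1832–1852.

de Heide, R., J. Cheshire, P. Ménard, and A. Carpentier (2021). Bandits with many optimal arms. *NeurIPS*.

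Degenne, R., E. Garcelon, and V. Perchet (2018). Bandits with side observations: Bounded vs. logarithmic regret. *UAI*. arXiv:1807.03558.

Even-Dar, E., M. Kearns, Y. Mansour, and J. Wortman (2008). Regret to the best vs. regret to the average. *Machine Learning* 72, 21–37.

Falahatgar, M., A. Orlitsky, V. Pichapati, and A. T. Suresh (2017). Maximum selection and ranking under noisy comparisons. *ICML*.

Feige, U., P. Raghavan, D. Peleg, and E. Upfal (1994). Computing with noisy information. *SIAM Journal on Computing* 23, 1001–1018.

Ji, K., Q. Di, Q. Zhao, H. Zhao, and Q. Gu (2026). Bandits with multiple optimal arms: Minimax regret and non-adaptivity. arXiv:2609.38659.

Jin, T., J. Liu, and H. Luo (2023). Improved best-of-both-worlds guarantees for multi-armed bandits: FTRL with general regularizers and multiple optimal arms. *NeurIPS*. arXiv:2302.13534.

Karnin, Z., T. Koren, and O. Somekh (2013). Almost optimal exploration in multi-armed bandits. *ICML*.

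Katz-Samuels, J. and K. Jamieson (2020). The true sample complexity of identifying good arms. *AISTATS*. arXiv:1906.06594.

Kim, C., J. Lee, and M. Oh (2026). Follow-the-perturbed-leader for decoupled bandits: Best-of-both-worlds and practicality. *ICML*. arXiv:2510.12152.

Lizzeri, A., E. Shmaya, and L. Yariv (2024). Disentangling exploration from exploitation. arXiv:2404.19116.

Rouyer, C. and Y. Seldin (2020). Tsallis-INF for decoupled exploration and exploitation in multi-armed bandits. *COLT*, PMLR 125, 3227–3249.

Sani, A., G. Neu, and A. Lazaric (2014). Exploiting easy data in online optimization. *NeurIPS*.

Simchowitz, M., K. Jamieson, and B. Recht (2017). The simulator: Understanding adaptive sampling in the moderate-confidence regime. *COLT*.

Thune, T. S. and Y. Seldin (2018). Adaptation to easy data in prediction with limited advice. *NeurIPS*. arXiv:1807.00636.

Wei, C.-Y. and H. Luo (2018). More adaptive algorithms for adversarial bandits. *COLT*.

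Zhao, Y., C. Stephens, C. Szepesvári, and K.-S. Jun (2023). Revisiting simple regret: Fast rates for returning a good arm. *ICML*. arXiv:2210.16913.
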